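# Ideal rooted cluster morphisms: two classification theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Zhu proved that an inducible rooted cluster morphism is ideal if and only if it is a surjection followed by an injection. We determine exactly when these properties are forced by the mutation type of the image, or by that of the source. For the image, the answer is finite type. For a connected source, the answer is finite type, rank two, or cluster-cyclic of rank three. We also answer both problems posed by Chang and Zhu, in the negative.

## 1. Introduction

We work in the category of Assem, Dupont and Schiffler [ADS], with the conventions of Chang and Zhu [CZ]. Cluster algebras are skew-symmetrizable and of geometric type, and **frozen variables are not inverted**. Seeds are finite, except in §9.

A *rooted cluster morphism* $f:\mathcal A(\Sigma)\to\mathcal A(\Sigma')$ is a ring homomorphism with three properties:

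- It sends initial variables to initial variables or integers.
- It sends initial exchangeable variables to exchangeable variables or integers.
- It commutes with mutation along every *biadmissible* sequence, that is, every mutation sequence of $\Sigma$ whose image is a mutation sequence of $\Sigma'$. This is axiom (CM3).

The *image seed* $f(\Sigma)$ consists of the initial variables of $\Sigma'$ that are images of initial variables. The images of exchangeable variables are exchangeable in it, the others are frozen, and its matrix is restricted from $\Sigma'$. The morphism $f$ is called

- *ideal* if $f(\mathcal A(\Sigma))=\mathcal A(f(\Sigma))$;
- *inducible* if it sends no initial exchangeable variable to $0$;
- *explicit* if no other rooted cluster morphism agrees with it on the initial variables.

Inducible morphisms are explicit.

### Previous results

Problem 2.12 of [ADS] asks which morphisms are ideal. Gratz [G] proved that morphisms without specializations are ideal. Chang and Zhu proved that $f$ is ideal if it specializes no exchangeable variable, or if it is inducible and surjective [CZ, Theorem 2.9]. They also proved the following.

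> **Factorization theorem** [CZ, Theorems 2.25 and 2.26]. An inducible morphism is ideal if and only if it is a surjective morphism followed by an injective one.

The non-ideal examples in [CZ] and [G] are not inducible. Chang and Zhu asked whether every explicit morphism is inducible (their Problem 1) and whether every explicit morphism is ideal (their Problem 2).

A related question, studied in [ADS, §6], is whether setting an exchangeable variable equal to $1$ defines a morphism. Positive statements for acyclic seeds appear there and in [CZ, Theorem 2.9(2)]. We show in §8 that acyclicity of the principal part is not enough for either statement.

### New results

Let $\mathcal U$ denote the upper cluster algebra, again without inverting frozen variables.

**Theorem A.** *For a skew-symmetrizable matrix $C$, the following are equivalent.*

1. *$C$ is of finite type.*
2. *Every inducible morphism whose image seed has principal part $C$ is ideal.*
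3. *Every such morphism is a surjective morphism followed by an injective one.*
4. *Whenever $x$ is exchangeable in a seed $\Sigma$ and $\Sigma\setminus x$ has principal part $C$, setting $x=1$ defines a rooted cluster morphism $\mathcal A(\Sigma)\to\mathcal A(\Sigma\setminus x)$.*
5. *$\mathcal A(\Gamma)=\mathcal U(\Gamma)$ for every seed $\Gamma$ with principal part $C$.*

No condition is imposed on the source or the target in (2) and (3).

A $3\times3$ matrix is *cluster-cyclic* if every matrix in its mutation class has an oriented 3-cycle as its diagram.

**Theorem B.** *For a skew-symmetrizable matrix $B$, the following are equivalent.*

1. *Every inducible morphism whose source has principal part mutation equivalent to $B$ is ideal.*
2. *Every such morphism is a surjective morphism followed by an injective one.*
3. *Each connected component of $B$ is of finite type, or has rank two, or is cluster-cyclic of rank three.*

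**Theorem C.** *There is an explicit morphism that is not inducible. There is an inducible, hence explicit, morphism between acyclic skew-symmetric cluster algebras of rank three that is not ideal.*

## 2. Conventions and quoted results

A seed $\Sigma$ has exchangeable indices $I$, frozen indices $I_f$, variables $x_i$, and a matrix $(b_{ij})$ with $i\in I\sqcup I_f$ and $j\in I$. Its rank is $|I|$. The exchange relations are
$$x_jx_j'=P_j:=\prod_i x_i^{[b_{ij}]_+}+\prod_i x_i^{[-b_{ij}]_+}.$$
Mutation at $k$ negates row and column $k$, and replaces every other entry by
$$b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .$$
Put $\mathcal L(\Sigma)=\mathbb Z[x_s:s\in I_f][x_i^{\pm1}:i\in I]$. Then $\mathcal U(\Sigma)=\bigcap_t\mathcal L(\Sigma_t)$, where $\Sigma_t$ runs over the mutation class.

For $J\subseteq I$, let $\Sigma_J$ be obtained by freezing $I\setminus J$, and put
$$\mathcal A_J(\Sigma)=\mathcal A(\Sigma_J)[x_k^{-1}:k\in I\setminus J].$$
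This ring is unchanged by mutations in $J$.

The *weight* of a pair $\{i,j\}\subseteq I$ is $\sqrt{|b_{ij}b_{ji}|}$. The pair is *heavy* if its weight is at least $2$. The real skew-symmetric matrix of signed weights obeys the same mutation rule.

We use the following known facts.

**(F1)** We have $\mathcal A\subseteq\mathcal U$, and Laurent expansions of cluster variables have nonnegative coefficients [FZ1, FZ2, LS, GHKK].

**(F2)** Put $\hat y_j=\prod_{i\in I\sqcup I_f}x_i^{b_{ij}}$, and let $b_s$ denote row $s$. Every non-frozen cluster variable has the form
$$z=x^gF(\hat y)\prod_{s\in I_f}x_s^{-\min\{b_s\cdot e\ :\ e\in\operatorname{supp}F\}}.$$
Here $g\in\mathbb Z^I$ and the polynomial $F$ depend only on the principal part and the mutation sequence. The polynomial $F$ has nonnegative coefficients and constant term $1$. If $g_i=0$, then mutating the initial seed at $i$ does not change $g$. Under this mutation, for $j\neq i$,
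$$\hat y_j'=\hat y_j\hat y_i^{[b_{ij}]_+}(1+\hat y_i)^{-b_{ij}}.$$
See [FZ4, GHKK].

**(F3)** Let $z$ be a non-frozen cluster variable, and let $-d_i(z)$ be the least exponent of $x_i$ in its expansion, for $i\in I$. If $z\ne x_i$, then $d_i(z)\geq0$. Equality holds exactly when $z$ and $x_i$ are *compatible*, that is, lie in a common cluster. Pairwise compatible variables lie in a common cluster. The seeds containing a given set of variables are connected by mutations fixing that set [CL].

**(F4)** A matrix is of finite type if and only if it gives finitely many cluster variables, if and only if no matrix in its mutation class has a heavy pair [FZ2].

**(F5)** In finite type, every element of $\mathcal U$ is a linear combination of cluster monomials over $\mathbb Q(x_s:s\in I_f)$. Here cluster monomials involve only non-frozen variables.

Indeed, after inverting the frozen variables, $\mathcal A=\mathcal U$ for mutation-acyclic matrices [M1], and these include finite type. In finite type the $g$-vector fan is complete [R]. So the cluster monomials span a ring, by [GHKK, Theorem 0.3] for principal coefficients and then by (F2) in general.

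**(F6)** If the principal part is mutation-acyclic, then every negative unit vector is the $g$-vector of a cluster variable. This follows from the existence of green-to-red sequences for acyclic matrices and its invariance under mutation. See [M2] and, for the skew-symmetrizable setting, [Q, §2].

We also use a standard observation from [BFZ].

**Lemma 2.1.** *If $u\in\mathcal U(\Sigma)$, $i\in I$ and $n>0$, then the coefficient of $x_i^{-n}$ in $u$ is divisible by $P_i^n$ in $\mathcal L(\Sigma)$.*

*Proof.* The quotient is the coefficient of $(x_i')^n$ in the expansion of $u$ in $\mu_i\Sigma$. ∎

## 3. Morphisms and upper cluster algebras

The first assertion below is essentially contained in [ADS, §2], [CZ] and [G].

**Lemma 3.1.** *Let $f:\mathcal A(\Sigma)\to\mathcal A(\Sigma')$ be inducible. Put $\Gamma=f(\Sigma)$ and $J=\{i\in I:f(x_i)\notin\mathbb Z\}$. Then $f$ carries mutations of $\Sigma_J$ to mutations of $\Gamma$, and*
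$$\mathcal A(\Gamma)=f(\mathcal A(\Sigma_J))\subseteq f(\mathcal A(\Sigma))\subseteq\mathcal U(\Gamma).$$

*Proof.* Apply (CM3) to the mutation at $i\in J$. For an initial variable $y\neq x_i$, it says that mutation at $f(x_i)$ fixes $f(y)$. Hence $f(y)\ne f(x_i)$.

For $y=x_i$, it says that $f(P_i)$ is the exchange binomial of $f(x_i)$ in $\Sigma'$. This binomial therefore involves only variables of $\Gamma$. So $\Gamma$ is obtained from a freezing of $\Sigma'$ by deleting frozen variables with zero rows, and mutations in $\Gamma$ agree with those in $\Sigma'$.

By induction and (CM3), every mutation sequence in $J$ is biadmissible. If it leads to $\Sigma_t$, then the $f(x_{i;t})$, $i\in J$, are the exchangeable variables of $\Gamma_t$. The other variables of $\Sigma_t$ go to integers or to frozen variables of $\Gamma$, and all of the latter occur. This proves the equality.

Now expand $u\in\mathcal A(\Sigma)$ in $\Sigma_t$, clear denominators, and apply $f$. The $x_k$ with $k\in I\setminus J$ go to nonzero integers, so $f(u)\in\mathbb Q\otimes\mathcal L(\Gamma_t)$. The coefficients are integers because $f(u)\in\mathcal L(\Sigma'_t)$. Hence $f(u)\in\mathcal U(\Gamma)$. ∎

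Equality of $\mathcal A$ and $\mathcal U$ can depend on whether frozen variables are inverted [BMS]. In finite type it does not.

**Proposition 3.2.** *If $\Gamma$ is of finite type, then $\mathcal A(\Gamma)=\mathcal U(\Gamma)$.*

*Proof.* We recall the argument for the "proper Laurent monomial property" (compare [CL]). Let $m$ be a cluster monomial of a cluster $s$. Suppose that a cluster monomial $m'$ of a cluster $t$ occurs with nonzero coefficient in the expansion of $m$ in $t$. We claim that $m'=m$.

Set the frozen variables to $1$. By positivity, $m'\le m$ at all positive real points. Thus each term of the expansion of $m'$ in $s$ is bounded by the monomial $m$ on the positive orthant, so it has the same exponent vector as $m$. Consequently each cluster variable $z$ that is a factor of $m'$ has only one exponent vector in $s$, namely $-d(z)$.

Suppose that such a factor $z$ does not belong to $s$. By (F3), $d_j(z)>0$ for some $j$. Then $x_{j;s}$ is incompatible with $z$, so it is not a factor of $m'$. By (F3) again, its exponent in $m'$ is negative, a contradiction. So all factors belong to $s$, and $m'=m$.

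Now write $u\in\mathcal U(\Gamma)$ as $\sum c_mm$, using (F5). By the claim, $c_m$ is the coefficient of $m$ in the expansion of $u$ in a cluster containing $m$. Hence $c_m$ is an integer polynomial in the frozen variables, and $u\in\mathcal A(\Gamma)$. ∎

All our non-ideal morphisms come from the next construction. Its hypothesis says that a freezing fails to be a cluster localization in the sense of [M1, BMS].

**Lemma 3.3 (doubling).** *Let $I=J\sqcup K$. Form $\widehat\Sigma$ from $\Sigma$ by adding, for each $k\in K$, a frozen variable $t_k$ whose row equals row $k$. The substitution*
$$x_k\mapsto1,\qquad t_k\mapsto x_k\qquad(k\in K),$$
*fixing the other initial variables, defines an inducible morphism $f:\mathcal A(\widehat\Sigma)\to\mathcal A(\Sigma)$ with image seed $\Sigma_J$. If $\mathcal A(\Sigma)\not\subseteq\mathcal A_J(\Sigma)$, then $f$ is not ideal.*

*Proof.* Let $\hat z$ and $z$ be the non-frozen cluster variables obtained from $\widehat\Sigma$ and $\Sigma$ by the same mutation sequence. The substitution sends each $\hat y_j$ of $\widehat\Sigma$ to the corresponding $\hat y_j$ of $\Sigma$. By (F2),
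$$f(\hat z)=z\prod_{k\in K}x_k^{u_k}\qquad\text{for some }u_k\in\mathbb Z.\tag{1}$$
Since $\hat z$ is polynomial in the $t_k$, its image is polynomial in the $x_k$, $k\in K$. So $u_k\ge d_k(z)$.

If $z$ is not one of these $x_k$, then all $u_k\ge0$ by (F3). If it is, then $f(\hat z)$ is an ordinary monomial in them. In both cases $f(\hat z)\in\mathcal A(\Sigma)$.

Under mutations in $J$, the rows of $x_k$ and $t_k$ remain equal to row $k$ of the corresponding mutation of $\Sigma$. So $f$ preserves the exchange relations along such sequences. These are the only biadmissible sequences, since $f(x_k)=1$ for $k\in K$. Thus $f$ is an inducible morphism, and its image seed is $\Sigma_J$.

If $f$ is ideal, then (1) gives $z\in\mathcal A_J(\Sigma)$ for every $z$. ∎

## 4. An obstruction in rank two

Fix positive integers $\alpha,\beta$ with $\alpha\beta\ge4$, and put
$$Q(M,N)=\alpha M^2+\beta N^2-\alpha\beta MN.$$
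Call a pair $(M,N)$ of positive numbers *imaginary* if $Q(M,N)\le0$. Equivalently, $\tau_-\le M/N\le\tau_+$, where $0<\tau_-\le\tau_+$ are the roots of $Q(\tau,1)$.

Put $a_n=\alpha$ for odd $n$ and $a_n=\beta$ for even $n$. The *sequence of $(M,N)$* is defined by
$$s_1=M,\qquad s_2=N,\qquad s_{n-1}+s_{n+1}=a_ns_n\quad(n\in\mathbb Z).$$

**Lemma 4.1.** *Let $M,N>0$. If $(M,N)$ is imaginary, then all $s_n>0$. If $M/N>\tau_+$, then $s_n\le0$ for some $n\ge3$.*

*Proof.* Put $\omega=\sqrt{\alpha\beta}$ and $w_n=\sqrt{a_n}\,s_n$. Then $w_{n-1}+w_{n+1}=\omega w_n$, and
$$w_n^2+w_{n+1}^2-\omega w_nw_{n+1}=Q(M,N)\qquad\text{for all }n.$$
If this is at most $0$, a positive term cannot be adjacent to a nonpositive one. This proves the first assertion.

Write $\omega=\lambda+\lambda^{-1}$ with $\lambda\ge1$, and put $\varepsilon_n=w_n-\lambda w_{n+1}$. Then $\varepsilon_n=\lambda\varepsilon_{n-1}$. The condition $M/N>\tau_+$ means $\varepsilon_1>0$. If all $w_n$ with $n\geq1$ were positive, we would have $w_{n+1}\le w_n-\varepsilon_1$ for all $n\ge1$, which is impossible. ∎

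For positive integers $M,N$, let $\Theta(M,N)$ be the seed with exchangeable variables $x_1,x_2$, frozen variable $q$, and matrix
$$\begin{pmatrix}0&\alpha\\-\beta&0\\M&-N\end{pmatrix}.$$
Mutating at $2,1,2,\dots$ changes the last row as follows, up to and including the first appearance of a nonpositive $s_n$:
$$(s_1,-s_2)\to(-s_3,s_2)\to(s_3,-s_4)\to\cdots.\tag{2}$$
Mutating at $1,2,1,\dots$ similarly gives $(-s_1,s_0)$, $(s_{-1},-s_0)$, and so on.

**Lemma 4.2.** *Let $(M,N)$ and $(v,u)$ be imaginary pairs of integers, and let $0\le r<\gcd(M,N)$. Then the monomial $q^rx_1^{-u}x_2^{v}$ occurs in no element of $\mathcal A(\Theta(M,N))$.*

*Proof.* Put $D=\gcd(M,N)$. By Lemma 4.1 and the formulas above, the non-frozen cluster variables $\xi_n$ satisfy
$$\xi_1=x_1,\qquad\xi_2=x_2,\qquad \xi_{n-1}\xi_{n+1}=\xi_n^{a_n}+q^{s_{3-n}}.$$
Every $s_n$ is a positive multiple of $D$. Hence $\xi_n\in\mathbb Z[q^D][x_1^{\pm1},x_2^{\pm1}]$, and modulo $q^D$ each $\xi_n$ is a Laurent monomial in $x_1,x_2$.

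Give $x_1,x_2,q$ the degrees $v,u,0$. The degrees of these Laurent monomials form the sequence of $(v,u)$, so they are positive. Therefore, modulo $q^D$, the degree-zero part of any element of $\mathcal A(\Theta(M,N))$ is a polynomial in $q$. The given monomial has degree zero, is nonzero modulo $q^D$, and is not a power of $q$. ∎

## 5. Proof of Theorem A

**Proposition 5.1.** *Let $C$ be a matrix of infinite type, indexed by $J$. There is a seed $\Sigma$ with exchangeable indices $J\sqcup\{k\}$ and with $J\times J$ block $C$ such that $\mathcal A(\Sigma)\not\subseteq\mathcal A_J(\Sigma)$.*

*Proof.* Both rings are unchanged by mutations in $J$ and by negating the whole matrix. By (F4), we may therefore assume that $c_{12}=\alpha$ and $c_{21}=-\beta$, where $\alpha\ge\beta\geq1$ and $\alpha\beta\ge4$.

**Step 1: the case $J=\{1,2\}$.** Take the matrix with rows $x_1,x_2,x_k,q$ and columns $1,2,k$ given by
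$$\begin{pmatrix}0&\alpha&1\\-\beta&0&0\\-1&0&0\\M&-N&-c\end{pmatrix},\qquad
(M,N,c)=\begin{cases}(\alpha,\alpha,\alpha-1)&\text{if }\beta\ge2,\\(\alpha-1,2\alpha-2,\alpha-3)&\text{if }\beta=1.\end{cases}\tag{3}$$
In both cases $(M,N)$ is imaginary and $c\ge1$. Put $r=M-c$. Then $r$ equals $1$ or $2$ respectively, and $r<\gcd(M,N)$.

Mutating at $k,1,2$ produces successively
$$w=\frac{x_1+q^c}{x_k},\qquad y=\frac{x_2^\beta+q^rw}{x_1},\qquad z'=\frac{y^\alpha+q^{\alpha r-N}w^\alpha}{x_2}.$$
Here $\alpha r-N$ equals $0$ or $2$ respectively. At $x_k=1$ we have
$$y=q^r+\frac{x_2^\beta+q^M}{x_1}.$$

If $\beta\ge2$, put $z=z'$ and $u=\alpha-1$.

If $\beta=1$, the first column now has entries $(b_{21},b_{k1},b_{q1})=(-1,\alpha-1,0)$. One more mutation at $1$ gives
$$z=\frac{z'+w^{\alpha-1}}{y}=\frac{y^{\alpha-1}+x_1w^{\alpha-1}}{x_2}.$$
In this case put $u=\alpha-2$.

In both cases $z$ has the summand $y^{u+1}/x_2$, and there is no cancellation. So $z|_{x_k=1}$ contains $q^rx_1^{-u}x_2^v$, where $v=\beta u-1>0$. Moreover,
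$$Q(v,u)=\beta u^2-\alpha v=\begin{cases}\alpha-\beta(\alpha-1)&\text{if }\beta\ge2,\\4-\alpha&\text{if }\beta=1,\end{cases}$$
which is at most $0$. By Lemma 4.2,
$$z|_{x_k=1}\notin\mathcal A(\Theta(M,N)).\tag{4}$$
Setting $x_k=1$ maps $\mathcal A_J(\Sigma)$ into $\mathcal A(\Theta(M,N))$, so $z\notin\mathcal A_J(\Sigma)$.

**Step 2: general $J$.** Add $k$ and $q$ to $C$ with the entries (3), all other new entries being zero. For each $l\in J\setminus\{1,2\}$, add two frozen variables $p_l^\pm$ whose rows are $\pm$ the $l$-th unit vector. Call this seed $\Sigma$.

Let $\pi$ be the substitution $x_k\mapsto1$, $x_l\mapsto1$, $p_l^\pm\mapsto0$. The mutation sequence of Step 1 never involves the $p_l^\pm$. It therefore gives a cluster variable whose image under $\pi$ is the element in (4). It remains to show that
$$\pi(\mathcal A_J(\Sigma))\subseteq\mathcal A(\Theta(M,N)).$$

Let $h$ be a non-frozen cluster variable of $\Sigma_J$. By (F2), it is homogeneous in each pair $(p_l^+,p_l^-)$. If one of these degrees is positive, then $\pi(h)=0$.

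Otherwise $h$ involves none of the $p_l^\pm$. Since $P_l$ involves them, Lemma 2.1 gives $d_l(h)\le0$ for all $l\in J\setminus\{1,2\}$. By (F3), $h$ lies in a cluster containing all these $x_l$, and that cluster is reached by mutations at $1$ and $2$. So $\pi(h)$ is either $1$ or a cluster variable of $\Theta(M,N)$. ∎

*Proof of Theorem A.* Proposition 3.2 gives (1)⇒(5), Lemma 3.1 gives (5)⇒(2), and the factorization theorem gives (2)⇔(3).

For (5)⇒(4), note that setting $x=1$ commutes with mutations in the other directions. It therefore maps $\mathcal A(\Sigma)\subseteq\mathcal U(\Sigma)$ into $\mathcal U(\Sigma\setminus x)=\mathcal A(\Sigma\setminus x)$, and it satisfies (CM3).

Finally, suppose that $C$ is of infinite type. Apply Lemma 3.3, with $K=\{k\}$, to the seed of Proposition 5.1. The resulting morphism $f$ is not ideal, so (2) fails. After renaming $t_k$ as $x_k$, the seed $\widehat\Sigma\setminus x_k$ becomes $\Sigma_J$, and the specialization $x_k=1$ becomes $f$. Its image is not contained in $\mathcal A(\Sigma_J)$, so (4) fails too. ∎

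## 6. Rank three

### Cluster-cyclic matrices

Newton polytopes of rank three cluster variables are described in [LLS]. We need only the following property, which we prove directly.

**Proposition 6.1.** *Let $\Sigma$ have a cluster-cyclic principal part indexed by $\{1,2,3\}$, and let $z$ be a cluster variable. There is a seed $\Sigma_t$, reached by mutations at $1$ and $2$, such that no term of the expansion of $z$ in $\Sigma_t$ has negative exponents in both $x_{1;t}$ and $x_{2;t}$.*

*Proof.* By positivity we may set the frozen variables to $1$. Choose a mutation sequence leading to a cluster containing $z$, with consecutive indices distinct. If it avoids $3$, there is nothing to prove. Otherwise, take as initial seed the one just before the first mutation at $3$. We then have seeds $t_0,\dots,t_m$ joined by mutations $k_1=3,k_2,\dots,k_m$.

*A positive grading.* The matrix $B$ is skew-symmetrizable of odd size, so $\delta^TB=0$ for some $\delta\neq0$. Each column has two nonzero entries, of opposite signs. So we may take all $\delta_i>0$, and
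$$|b_{ji}|\delta_j=|b_{li}|\delta_l\qquad\text{whenever }\{i,j,l\}=\{1,2,3\}.$$
On mutating at $i$, replace $\delta_i$ by $\delta_i'=|b_{ji}|\delta_j-\delta_i$. Substitution in the mutation rule shows that the new vector is in the left kernel of the new matrix. That matrix is again cyclic, so $\delta_i'>0$.

*A tropical recurrence.* Choose real numbers $\rho_1,\rho_2,\rho_3$, and give the initial variable $x_i$ degree $\delta_i\rho_i$. Let $\nu(h)$ be the least degree of a term of $h$. In every seed write $\nu(x_i)=\delta_i\rho_i$. By positivity, the exchange relation at $i$ gives
$$\delta_i\rho_i+\delta_i'\rho_i'=(\delta_i+\delta_i')\min(\rho_j,\rho_l).\tag{5}$$
This recurrence is reversible, so we may prescribe $\rho$ at $t_m$ instead of $t_0$. It is also preserved by adding the same constant to all the $\rho$'s.

At $t_m$, prescribe $\rho_{k_m}=1$ and let the other two entries be $0$. By (5), mutating an entry that exceeds the minimum of the other two makes it strictly smaller than that minimum. So at $t_{m-1}$ the entry $\rho_{k_m}$ is negative and is the unique minimum. Since $k_{m-1}\ne k_m$, the same reasoning applies to the next backward step, and so on.

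At $t_0$, therefore, $\rho_3$ is negative and is the unique minimum. Subtract this negative number from all the $\rho$'s. Then
$$\nu(x_1)>0,\qquad\nu(x_2)>0,\qquad\nu(x_3)=0,\qquad\nu(z)>0.$$
Thus every term of $z$ has positive degree, and none has negative exponents in both $x_1$ and $x_2$. ∎

### Mutation-acyclic matrices

**Lemma 6.2.** *Let $B$ be a connected, mutation-acyclic $3\times3$ matrix of infinite type. Up to relabelling, it is mutation equivalent to a matrix*
$$\begin{pmatrix}0&\alpha&-u\\-\beta&0&v\\R&-S&0\end{pmatrix}\tag{6}$$
*with $\alpha,\beta>0$ and $\alpha\beta\ge4$, in which $(R,S)$ and $(v,u)$ are imaginary.*

*Proof.* Every cyclic matrix can be written as (6) with positive parameters. Skew-symmetrizability gives $u:v=\alpha R:\beta S$. Let $\omega,r,s$ be the weights of $\{1,2\},\{1,3\},\{2,3\}$. Then $r:s=\sqrt\alpha R:\sqrt\beta S$, and each of the two imaginary conditions is equivalent to
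$$r^2+s^2\le\omega rs.\tag{7}$$
This inequality also forces $\omega\ge2$. It thus suffices to find a cyclic triangle satisfying (7).

The mutation class contains an acyclic diagram with a path $i\to k\to j$ of weights $r,s\ge1$ and an arrow $i\to j$ of weight $w\ge0$. Here $w=0$ means that there is no arrow; in that case the orientation can be arranged by mutating at a leaf. Mutation at $k$ gives a cyclic triangle with $\omega=w+rs$, and
$$\omega rs-r^2-s^2=wrs+(r^2-1)(s^2-1)-1.$$
Squares of weights are integers. So (7) holds unless $w=0$ and one of $r,s$, say $r$, equals $1$.

In that case $s^2\ge3$, since otherwise $B$ has type $A_3$, $B_3$ or $C_3$. The cyclic triangle has weights $1,s,s$. Mutate at the vertex between the two edges of weight $s$. This gives a cyclic triangle with weights $s^2-1,s,s$, which satisfies (7) with $\omega=s^2-1$. ∎

**Proposition 6.3.** *Let $B$ be a mutation-acyclic matrix of the form (6), with $(R,S)$ and $(v,u)$ imaginary. There is an imaginary pair of integers $(M,N)$ with the following property. After adding a frozen variable $q$ with row $(M,-N,0)$, some cluster variable $z$ satisfies*
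$$z|_{x_3=1}\notin\mathcal A(\Theta(M,N)).$$

*Proof.* By (F6), fix a mutation sequence producing a variable $z$ with $g$-vector $(0,0,-1)$. Let $F$ be its $F$-polynomial. For any row $(M,-N,0)$ we have $\hat y_3=x_1^{-u}x_2^v$. By Lemma 4.2 and positivity, it suffices to find an imaginary $(M,N)$ such that
$$z|_{q=0}\ \text{ contains }\ x_3^{-1}\hat y_3^{\,n}\ \text{ for some }n\ge1.\tag{8}$$

**Step 1: (8) holds whenever $M/N>\tau_+$.** Mutate at $2,1,2,\dots$ until the first two entries of the row of $q$ are nonnegative. This happens by Lemma 4.1 and (2). Call the resulting seed $t$.

At each mutation, say at $i$, we have $b_{qi}<0$. Since $(R,S)$ is imaginary, (2) applied to row $3$ gives $b_{3i}<0$, hence $b_{i3}>0$. There are three consequences:

- The entry $b_{q3}$ remains $0$.
- Exactly one term of $P_i$ is divisible by $q$. So the new variable reduces modulo $q$ to a Laurent monomial in the initial variables.
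- We have $\hat y_3'=\hat y_3(1+\hat y_i^{-1})^{-b_{i3}}$, and $\hat y_i^{-1}$ vanishes at $q=0$. So $\hat y_3|_{q=0}$ is unchanged.

By (F2), the $g$-vector of $z$ at $t$ is still $(0,0,-1)$. The row of $q$ at $t$ is nonnegative, so
$$z=x_3^{-1}F_t(\hat y_{1;t},\hat y_{2;t},\hat y_{3;t}).$$

The polynomial $F_t(0,0,Y)$ is nonconstant. To see this, use principal coefficients at $t$, apply Lemma 2.1 to the coefficient of $x_3^{-1}$, and set the first two frozen variables to $0$. This shows that $1+\hat y_3$ divides the nonzero Laurent polynomial $F_t(0,0,\hat y_3)$.

Hence $z|_{q=0}$ is a positive sum of Laurent monomials, one of which is $x_3^{-1}\hat y_3^{\,n}$ with $n\ge1$. This is (8).

**Step 2: passing to an imaginary pair.** Let $E$ be the set of $e\in\operatorname{supp}F$ for which $Be$ is a positive integer multiple of the third column of $B$. Put
$$T=\bigcup_{e\in E}\{\tau\in\mathbb R:\ \tau e_1-e_2\le\tau e_1'-e_2'\ \text{ for all }e'\in\operatorname{supp}F\}.$$
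By (F2), condition (8) is equivalent to $M/N\in T$.

The set $T$ is a finite union of closed intervals with rational or infinite endpoints. By Step 1 it contains every rational number greater than $\tau_+$, so it contains $\tau_+$.

If $\tau_+$ is rational, take $M/N=\tau_+$. Otherwise $\tau_-<\tau_+$, and $T$ contains a neighbourhood of $\tau_+$. Take a rational $M/N\in(\tau_-,\tau_+)$ in that neighbourhood. ∎

## 7. Proof of Theorem B

The factorization theorem gives (1)⇔(2).

**(3)⇒(1).** Let $f$ be inducible with source $\mathcal A(\Sigma)$ and image seed $\Gamma$. The algebra $\mathcal A(\Sigma)$ is generated by the subalgebras $\mathcal A(\Sigma_{I_0})$, where $I_0$ runs over the connected components. The restriction of $f$ to each of them is an inducible morphism whose image seed is a freezing of $\Gamma$. So we may assume that $B$ is connected.

Let $J$ be as in Lemma 3.1. If $J=I$, that lemma shows that $f$ is ideal. If $B$ is of finite type or $|J|\le1$, the same lemma shows that $\Gamma$ has finitely many cluster variables. Then $f$ is ideal by Theorem A.

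The remaining case is that $B$ is cluster-cyclic and $J=\{1,2\}$. Let $z$ be a cluster variable, and choose $t$ by Proposition 6.1. Write $\xi_1,\xi_2$ for the exchangeable variables of $\Gamma_t$ and $P_1,P_2$ for their exchange binomials. By Lemma 3.1, $f(z)\in\mathcal U(\Gamma)$. No term of $f(z)$ has negative exponents in both $\xi_1$ and $\xi_2$.

For $n>0$, the coefficient of $\xi_1^{-n}$ in $f(z)$ is therefore polynomial in $\xi_2$. It is divisible by $P_1^n$ by Lemma 2.1. Since $\xi_2\nmid P_1$, the quotient is a polynomial in $\xi_2$ and the frozen variables. So this part of $f(z)$ is such a polynomial times $(\xi_1')^n$, and it lies in $\mathcal A(\Gamma)$.

The same holds for the terms with negative powers of $\xi_2$. The remaining terms are ordinary monomials. Hence $f(z)\in\mathcal A(\Gamma)$, and $f$ is ideal.

**(1)⇒(3).** Suppose that some component is of none of the listed kinds. We first show that, after mutation, it contains a connected mutation-acyclic triple of infinite type. If the component has rank three, it is itself such a triple.

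Suppose that it has rank at least four. Mutate so that $\{1,2\}$ is heavy, and assume for a contradiction that every connected triple containing a heavy pair is cluster-cyclic.

In a cluster-cyclic triple all pairs are heavy (compare [BBH]). Indeed, alternating mutations at a pair of weight $\omega$ produce a two-sided sequence of positive weights with $w_{n-1}+w_{n+1}=\omega w_n$. For $\omega<2$ this sequence would be strictly concave, which is impossible.

Choose $3$ adjacent to $\{1,2\}$, and choose $4$ adjacent to $\{1,2,3\}$. The triple $\{1,2,3\}$ is cyclic, say $1\to2\to3\to1$, and all its pairs are heavy. Our assumption then makes $4$ adjacent to all three vertices. Cyclicity of $\{1,2,4\}$ forces $2\to4$, while cyclicity of $\{2,3,4\}$ forces $4\to2$. This contradiction gives the required triple.

Mutate inside this triple to reach the form (6), labelling it $\{1,2,3\}$. Add the frozen row of Proposition 6.3, extended by zeros, and call the seed $\Sigma$.

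Set all initial variables except $x_1,x_2,q$ to $1$. This maps $\mathcal A_{\{1,2\}}(\Sigma)$ into $\mathcal A(\Theta(M,N))$. By Proposition 6.3, it maps some cluster variable of $\Sigma$ outside that ring. Hence $\mathcal A(\Sigma)\not\subseteq\mathcal A_{\{1,2\}}(\Sigma)$.

Lemma 3.3 now gives a non-ideal inducible morphism whose source has principal part mutation equivalent to $B$. ∎

## 8. Proof of Theorem C

**Problem 1.** Let $\mathcal A$ be the coefficient-free Markov cluster algebra. In each of its clusters $(x,y,z)$, the exchange relations have the form $xx'=y^2+z^2$. All cluster variables are homogeneous of degree $1$. So the projection $f:\mathcal A\to\mathcal A_0=\mathbb Z\subset\mathcal A$ onto degree zero is a ring homomorphism. It has no nonempty biadmissible sequence, so it is a rooted cluster morphism. It is not inducible.

Suppose that an endomorphism $g$ kills a cluster $(x,y,z)$. In the adjacent cluster $(x',y,z)$, the exchange relation $yy''=x'^2+z^2$ gives $g(x')^2=0$. Hence $g(x')=0$. By induction $g$ kills every cluster variable, so $g=f$. Thus $f$ is explicit.

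**Problem 2.** Take $\alpha=\beta=2$ in (3) and apply Lemma 3.3. The source has exchangeable variables $x_1,x_2,x_3$, frozen variables $q,t$, and matrix
$$\begin{pmatrix}0&2&1\\-2&0&0\\-1&0&0\\2&-2&-1\\-1&0&0\end{pmatrix}.$$
The target is obtained by deleting $t$. Both principal parts are the acyclic quiver $2\Leftarrow1\to3$. The morphism sends $x_3\mapsto1$ and $t\mapsto x_3$, and fixes $x_1,x_2,q$. It is inducible, and it is not ideal by (4) and Lemma 3.3. ∎

**Remark.** With acyclicity referring to the principal part, as in [BFZ], this example contradicts [CZ, Theorem 2.9(2)]. It also shows that setting an exchangeable variable to $1$ need not define a morphism for an acyclic seed. The proof in [CZ] uses the generators of an acyclic cluster algebra from [BFZ], where the frozen variables are inverted.

A corrected statement follows from Lemma 3.1 and [M1]. If $f$ is inducible and its image seed $\Gamma$ is mutation-acyclic, then $f(\mathcal A(\Sigma))$ and $\mathcal A(\Gamma)$ agree after inverting the frozen variables of $\Gamma$.

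## 9. Countable seeds

Theorems A and B also hold for the countable, locally finite seeds allowed in [ADS, CZ]. Here "finite type" means that every finite principal submatrix is of finite type.

Any finite set of cluster variables comes from a freezing $\Sigma_S$ with $S$ finite, and $\Sigma_S$ has only finitely many nonzero rows. The arguments above therefore apply unchanged, except for Proposition 3.2.

For that proposition, let $u\in\mathcal U(\Gamma)$, and let $S$ be the finite set of exchangeable indices occurring in its initial expansion. There is a monomial $m$ in the $x_i$, $i\in S$, such that $mu$ is a polynomial in the initial variables. In any seed of $\Gamma_S$, the expansion of $mu$ is polynomial in the frozen variables of $\Gamma_S$. By (F2), none of these variables divides the expansion of $m$. So the expansion of $u$ is polynomial in them too. Hence $u\in\mathcal U(\Gamma_S)=\mathcal A(\Gamma_S)\subseteq\mathcal A(\Gamma)$.
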